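# One Step to Rank Three: Flavor Hierarchies from a Gauged SU(2) and a Single Leptoquark

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greljo and Thomsen obtained the charged-fermion hierarchies from a gauged $SU(2)$ flavor symmetry, using three scalar leptoquarks to generate the first-family masses. We show that one flavor-singlet scalar suffices once a right-handed neutrino is present. The antisymmetric tensor of the flavor group turns the muon, charm and neutrino Yukawa couplings into finite one-loop couplings for the up quark, the electron and the down quark. We prove that no other single multiplet can do this. A heavy Higgs doublet with a softly broken $\mathbb Z_2$ then accounts for the small bottom and tau couplings and for the large lepton mixing. The complete model has fewer fields than the original, and it fits the data with one heavy scale and one small ratio. A two-scalar variant has an automatically stable proton and gives $|V_{us}|\sim m_um_c/m_s^2$.

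## 1 Introduction

The Yukawa couplings of the charged fermions span more than five orders of magnitude. Quark mixing angles are small and ordered, while lepton mixing angles are large. The Standard Model (SM) accommodates this pattern without explaining it. A theory of flavor should be judged by how much of the pattern follows from couplings of order 0.1–1, and by how many fields it needs.

Familiar approaches include Abelian charges [1], $U(2)$ symmetries [2,3], chains of vector-like fermions [4], and radiative masses [5–10]. Greljo and Thomsen [11] combined several of these ideas in an unusually small renormalizable model. The light left-handed families are doublets of a gauged $SU(2)_{q+\ell}$. A flavon and two vector-like fermions raise the rank of each Yukawa matrix from one to two. Three leptoquarks, joined by quartic couplings, raise it to three at one loop. The bottom and tau couplings are set to $10^{-2}$ by hand, and large lepton mixing requires a neutral vector-like fermion about a hundred times lighter than the charged ones.

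Later work has improved on parts of this picture. The $SU(4)$ embedding of Ref. [12] unifies the vector-like fermions. It keeps the leptoquarks, inside two adjoint scalars, and needs a small bottom–tau coupling and hierarchical Majorana masses. Ref. [13] obtains neutrino anarchy by charging right-handed leptons, and sketches a gauged completion with two loop scalars and extra fermions to cancel anomalies. It also explains the bottom and tau couplings, at the level of spurions. Ref. [14] replaces the loop by operators with three and five powers of a higher-spin flavon, completed by fermion chains.

In this paper we keep the gauge group and the first two steps of Ref. [11], and obtain three results.

1. A single leptoquark $S_1$, with 6 real components instead of 36, generates all first-family masses. No scalar coupling is involved. This is the unique completion by one multiplet.
2. One additional Higgs doublet removes both the small couplings and the special neutral-fermion scale.
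3. If the proton must be stable without an imposed symmetry, two loop fields are necessary and sufficient. Our example relates the Cabibbo angle to quark masses.

Several ingredients are old. Dobrescu and Fox [9] used leptoquark loops to pass masses between up-type quarks and charged leptons, and noted that $S_1$ can play this role. Diquark loops appear in Ref. [6], radiative masses with a horizontal $SU(2)$ in Ref. [7], and a purely radiative first family in Refs. [8,10]. What is new is that the flavor symmetry forces a flavor-singlet scalar to feed the first family from the second, and never from the third.

Section 2 constructs the model and proves its minimality. Section 3 covers constraints and the variant with a stable proton. Section 4 states what remains unexplained. The loop integral and a benchmark are in Appendix A.

## 2 Model

### 2.1 Ranks 1 and 2

All fermions are left-handed Weyl fields, with the charges in Table I. For flavor doublets we write $A\cdot B=A^1B^2-A^2B^1$ and $\widetilde\Phi^\alpha=\varepsilon^{\alpha\beta}\Phi^*_\beta$. The vacuum has $\langle\Phi\rangle=(0,v_\Phi)$.

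| Field | $SU(3)_c\times SU(2)_L\times U(1)_Y$ | $SU(2)_{q+\ell}$ |
|---|---|---|
| $q^\alpha$; $q_3$, $Q$ | $(3,2,1/6)$ | 2; 1, 1 |
| $\ell^\alpha$; $\ell_3$, $L$ | $(1,2,-1/2)$ | 2; 1, 1 |
| $Q^c$, $L^c$ | $(\bar3,2,-1/6)$, $(1,2,1/2)$ | 1 |
| $u^c_p$, $d^c_p$ | $(\bar3,1,-2/3)$, $(\bar3,1,1/3)$ | 1 |
| $e^c_p$, $\nu^c_i$ | $(1,1,1)$, $(1,1,0)$ | 1 |
| $H$ | $(1,2,1/2)$ | 1 |
| $\Phi$ | $(1,1,0)$ | 2 |
| $S_1$ | $(\bar3,1,1/3)$ | 1 |

*Table I. Field content. The scalar in the last row replaces the three leptoquarks of Ref. [11].*

The tree-level sector is that of Ref. [11], with right-handed neutrinos included:

$$
\begin{aligned}
-\mathcal L\supset{}&M_QQQ^c+M_LLL^c-y_q(\Phi^\dagger q)Q^c-(y_\ell\Phi^\dagger\ell+\tilde y_\ell\widetilde\Phi^\dagger\ell)L^c\\
&+\sum_{f=u,d}(x_f^pq_3+y_f^pQ)H_ff^c_p+\sum_{f=e,\nu}(x_f^p\ell_3+y_f^pL)H_ff^c_p+\text{H.c.}
\end{aligned}\tag{1}
$$

Here $H_{u,\nu}=H$ and $H_{d,e}=H^\dagger$, contracted so that the neutral component enters with a plus sign. Field redefinitions remove the coupling of $q$ to $\widetilde\Phi$ and make $y_q,y_\ell,\tilde y_\ell$ real.

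Let $\tan\theta=\tilde y_\ell/y_\ell$, and define

$$
q_1=q^1,\quad q_2=q^2,\quad \ell_1=c_\theta\ell^1-s_\theta\ell^2,\quad \ell_2=s_\theta\ell^1+c_\theta\ell^2 .\tag{2}
$$

Integrating out the heavy fermions sets $Q=a_qq_2$ and $L=a_\ell\ell_2$, where

$$
a_q=\frac{y_qv_\Phi}{M_Q},\qquad a_\ell=\frac{\sqrt{y_\ell^2+\tilde y_\ell^2}\;v_\Phi}{M_L}.\tag{3}
$$

Both are of order $\epsilon=v_\Phi/M$, with $M$ the heavy scale. After rotating the fields $f^c$,

$$
Y_f^{\rm tree}=\begin{pmatrix}0&0&0\\0&a\,y_{f2}&a\,y_{f3}\\0&0&x_{f3}\end{pmatrix},\tag{4}
$$

with $a=a_q$ for quarks and $a=a_\ell$ for leptons.

### 2.2 Rank 3

The relevant couplings of $S_1$ are

$$
-\mathcal L\supset\lambda\,(u\cdot e-d\cdot\nu)\,S_1+\kappa_{pr}\,u^c_pe^c_rS_1^\dagger+\kappa'_{pi}\,d^c_p\nu^c_iS_1^\dagger+\text{H.c.},\tag{5}
$$

where $q^\alpha=(u^\alpha,d^\alpha)$ and $\ell^\alpha=(\nu^\alpha,e^\alpha)$. The first term is the only Yukawa coupling of $S_1$ to flavor doublets that the gauge symmetry allows. In the basis (2),

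$$
u\cdot e=c_\theta(u_1e_2-u_2e_1)-s_\theta(u_1e_1+u_2e_2).\tag{6}
$$

The first family is thus paired with the second. Two observations reduce the one-loop calculation to one diagram per sector.

**Leg corrections.** These multiply Eq. (4) by invertible matrices and cannot change its rank. On the quark doublets they act identically in $Y_u$ and $Y_d$. They are absorbed by defining $q_1$ as the doublet with no tree-level Higgs coupling. Corrections to the second and third rows are absorbed in the free vectors $y_f$ and $x_f$. At one loop, therefore,

$$
\det Y_f=Y_f^{11}\,(a\,y_{f2})\,x_{f3},\tag{7}
$$

and the first row is given by the one-particle-irreducible (1PI) vertex.

**A selection rule.** *Suppose every scalar other than $\Phi$ is a flavor singlet. Then a one-loop 1PI diagram for $q_1H_ff^c$ vanishes unless the external $q_1$ ends on a Yukawa vertex of a new scalar.*

To see this, multiply $\Phi$ and $q^\alpha$ by $e^{i\alpha}$ and apply the gauge rotation $\mathrm{diag}(e^{i\alpha},e^{-i\alpha})$. This $U(1)$ preserves the vacuum, and $q_1$ is the only quark charged under it. The potential is invariant because it depends on $\Phi$ only through $\Phi^\dagger\Phi$. The gauge interactions and the quark terms of Eq. (1) are also invariant.

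If $q_1$ does not end on a new Yukawa vertex, it emits a gauge boson or a component of $\Phi$. The external Higgs is colorless, so the whole boson line of the loop has zero color triality, and the fermion line contains only quarks. A flavor-singlet scalar of zero triality cannot couple to $q^\alpha$, since there is no flavor-doublet antitriplet. Every vertex then conserves the $U(1)$, while the external state does not. The diagram vanishes.

In the remaining diagram, $q_1$ turns into $S_1$ and a lepton, the lepton absorbs the Higgs, and $S_1$ ends on a $\kappa$ or $\kappa'$ vertex. For the electron, note that $S_1$ provides the only Yukawa coupling of $e^c_1$. Hence $Y_e^{11}$ comes from the same diagram with quarks and leptons exchanged. Appendix A.1 gives

$$
\boxed{\begin{aligned}
Y_u^{1p}&=-b_L\sum_r\kappa_{pr}\,(Y_e^{2r})^*,\\
Y_d^{1p}&=b_L\sum_i\kappa'_{pi}\,(Y_\nu^{2i})^*,\\
Y_e^{1r}&=3\,b_Q\sum_p\kappa_{pr}\,(Y_u^{2p})^*,
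\end{aligned}}\tag{8}
$$

where

$$
b_F=\frac{\lambda c_\theta}{16\pi^2}\,f\!\left(\frac{M_F^2}{M_S^2}\right),\qquad f(x)=\frac{x\ln x}{x-1},\qquad f(1)=1.\tag{9}
$$

We have dropped relative corrections of order $\epsilon^2$ and taken the $\nu^c$ to be much lighter than $S_1$ and $L$.

Each first row is a second row times a finite loop factor. For generic couplings all three entries $Y_f^{11}$ are nonzero, so the singular values scale as $(\epsilon/16\pi^2,\ \epsilon,\ 1)$. For $M_S\lesssim M_{Q,L}$ the dependence on $M_S$ is only logarithmic. As a check, Eq. (8) vanishes at $\theta=\pi/2$, where Eq. (6) conserves the difference between $q_1$ and $\ell_1$ number.

### 2.3 Uniqueness

Start from Table I without $S_1$, allowing any number of SM-neutral fermions in flavor singlets or doublets. Add one multiplet $X$, either a scalar or a (possibly vector-like) fermion. Include all renormalizable gauge-invariant couplings, with generic values.

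**Statement.** *The matrices $Y_u,Y_d,Y_e$ all have rank 2 at tree level and rank 3 at one loop if and only if $X$ is the scalar $S_1$ (or its conjugate) and at least one $\nu^c$ is present.*

**Proof.** Sufficiency follows from Eq. (8). For necessity, suppose $X$ has no coupling to one of the species $f^c=u^c,d^c,e^c$. That species then enters only through the two vectors $x_f$ and $y_f$. The field $f_1^c$ has its own chiral symmetry and is massless to all orders. So some $X$ is required, and it must couple to all three species.

This excludes a fermion. Since $H$ and $\Phi$ are colorless, it would have to be colored to couple to $u^c$ and colorless to couple to $e^c$.

A scalar $X$ must appear, up to conjugation, in every column of Table II.

| $\chi$ | $u^c\chi$ | $d^c\chi$ | $e^c\chi$ |
|---|---|---|---|
| $q,Q$ | $(1\oplus8,2,-1/2)$ | $(1\oplus8,2,1/2)$ | $(3,2,7/6)$ |
| $Q^c$ | $(3\oplus\bar6,2,-5/6)$ | $(3\oplus\bar6,2,1/6)$ | $(\bar3,2,5/6)$ |
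| $u^c$ | $(3\oplus\bar6,1,-4/3)$ | $(3\oplus\bar6,1,-1/3)$ | $(\bar3,1,1/3)$ |
| $d^c$ | $(3\oplus\bar6,1,-1/3)$ | $(3\oplus\bar6,1,2/3)$ | $(\bar3,1,4/3)$ |
| $\ell,L$ | $(\bar3,2,-7/6)$ | $(\bar3,2,-1/6)$ | $(1,2,1/2)$ |
| $L^c$ | $(\bar3,2,-1/6)$ | $(\bar3,2,5/6)$ | $(1,2,3/2)$ |
| $e^c$ | $(\bar3,1,1/3)$ | $(\bar3,1,4/3)$ | $(1,1,2)$ |
| neutral | $(\bar3,1,-2/3)$ | $(\bar3,1,1/3)$ | $(1,1,1)$ |

*Table II. SM representations of all bilinears containing $u^c$, $d^c$ or $e^c$. Each has the flavor representation of $\chi$.*

The representations common to all columns are

$$
(1,2,\tfrac12),\qquad(\bar3,2,\tfrac56),\qquad(\bar3,1,\tfrac43),\qquad(\bar3,1,\tfrac13).\tag{10}
$$

The last column shows that only the first of these can also be a flavor doublet. That leaves five candidates.

The flavor doublet has cubic couplings to $\Phi H$ and $\widetilde\Phi H$, so it mixes with the light Higgs. It also couples $q^\alpha$ directly to $u^c$ and $d^c$ through new flavor vectors. It therefore gives rank 3 at tree level, and the ratio of first- to second-family masses is an input.

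A flavor singlet can couple to $q^\alpha$ only together with a second flavor doublet. The available bilinears are

$$
q\cdot q\sim(\bar3,3,\tfrac13)\oplus(6,1,\tfrac13),\qquad q\cdot\ell\sim(3,1\oplus3,-\tfrac13),\qquad q\cdot N\sim(3,2,\tfrac16),\tag{11}
$$

where $N$ is a neutral flavor doublet. Only $S_1$ matches both lists (10) and (11). For the other three singlets, the selection rule and Eq. (7) give $\det Y_u=\det Y_d=0$ at one loop.

Finally, the loop for $Y_d^{11}$ must end on a vertex $d^c\chi S_1^\dagger$. By Table II, $\chi$ is a neutral flavor singlet. ∎

### 2.4 The bottom, the tau and the neutrinos

We now add a heavy flavor-singlet Higgs doublet $H_2$ and a $\mathbb Z_2$ under which only

$$
q_3,\quad\ell_3,\quad u^c_3,\quad H_2\tag{12}
$$

are odd. Using a second doublet to separate the top from the bottom and tau is standard [13,15]. The type-II assignment suggested in Ref. [13] would forbid our loops, which connect up-type to down-type couplings. The assignment (12) only sets $\kappa_{3r}=0$.

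The top coupling $q_3Hu_3^c$ is allowed, as are $y_d$, $y_e$, $y_\nu$ and the charm coupling. The bilinears $q_3d^c$, $\ell_3e^c$ and $\ell_3\nu^c$ couple only to $H_2$, with coefficients that we call $x'_f$. The symmetry is broken softly:

$$
-\mathcal L\supset M_2^2|H_2|^2+\left(-\delta\,M_2^2H_2^\dagger H+\delta_qM_Q\,q_3Q^c+\delta_\ell M_L\,\ell_3L^c+\text{H.c.}\right).\tag{13}
$$

The choice $\delta_{q,\ell}\lesssim\delta\ll1$ is technically natural. Integrating out the heavy fields gives $H_2=\delta H$, $Q=a_qq_2-\delta_qq_3$ and $L=a_\ell\ell_2-\delta_\ell\ell_3$. Equations (4) and (8) still hold, with

$$
x_{u3}=\mathcal O(1),\qquad x_d=\delta\,x'_d-\delta_qy_d,\qquad x_{e,\nu}=\delta\,x'_{e,\nu}-\delta_\ell y_{e,\nu}.\tag{14}
$$

The bottom and tau couplings are small together. Their measured values require $\delta\sim10^{-2}$, which is the size of $\epsilon$.

This also changes the neutrino sector. Ref. [11] suggested a neutral vector-like flavor doublet $(N,N')$, with

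$$
-\mathcal L\supset y_N(\ell\cdot N)H+M_N\,N'\cdot N-N'\cdot(\eta_i\Phi+\tilde\eta_i\widetilde\Phi)\,\nu^c_i+\text{H.c.}\tag{15}
$$

We take three $\nu_i^c$ and lepton-number-conserving Yukawa couplings. With $a_N=y_Nv_\Phi/M_N$, and $\theta=0$ for brevity, the rows of the Dirac coupling are

$$
Y_\nu=\begin{pmatrix}a_N\,\eta\\ a_\ell\,y_\nu-a_N\,\tilde\eta\\ x_\nu\end{pmatrix}.\tag{16}
$$

In Ref. [11], $x_\nu$ is of order one, so comparable rows require $M_N\sim v_\Phi\ll M_{Q,L}$. Here $x_\nu=\mathcal O(\delta)$, and **the rows are comparable when $N$ has the same mass as $Q$ and $L$.** Since $\eta$, $\tilde\eta$ and $x_\nu'$ are independent vectors, $Y_\nu$ is $\epsilon$ times a generic matrix. The seesaw mass

$$
m_\nu=-v_{\rm EW}^2\,Y_\nu M_R^{-1}Y_\nu^T,\qquad v_{\rm EW}=174\ \text{GeV},\tag{17}
$$

is then anarchic [16] for a structureless $M_R$. The charged leptons remain hierarchical because their mediator is a flavor singlet and contributes only rank one. The idea of suppressing the third lepton doublet by an additional selection rule appears in other $U(2)$ settings in Refs. [3,14].

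The field $N$ also enters the down-quark loop. For $M_N=M_L$ and $\theta=0$, Eq. (8) holds with the full second row of Eq. (16), as shown in Appendix A.1. Higgs loops with $N$ add terms of order $\epsilon/16\pi^2$ to $Y_e^{12}$ and $Y_e^{13}$. They leave $Y_e^{11}$ unchanged, because $e_1^c$ couples to neither Higgs doublet.

### 2.5 Producing SM flavor parameters

At leading order the singular values, denoted $\hat y$, are the moduli of the diagonal entries. The CKM elements are

$$
\begin{gathered}
V_{us}^*\simeq\frac{Y_d^{12}}{Y_d^{22}}-\frac{Y_u^{12}}{Y_u^{22}},\qquad
V_{cb}^*\simeq\frac{Y_d^{23}}{Y_d^{33}}-\frac{Y_u^{23}}{Y_u^{33}},\\
V_{ub}^*\simeq\frac{Y_d^{13}}{Y_d^{33}}-\frac{Y_u^{13}}{Y_u^{33}}-\frac{Y_u^{12}}{Y_u^{22}}V_{cb}^* .
\end{gathered}\tag{18}
$$

These relations can be solved in sequence. The $x_{f3}$ fix the third family, the $y_{f2}$ fix the second, and $y_{d3}$ fixes $V_{cb}$. Then $\kappa_{12}$ and $\kappa_{21}$ fix the up and electron masses. The vector $\kappa'(Y_\nu^2)^*$ fixes the down mass, $V_{us}$, $V_{ub}$ and the CP phase.

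Appendix A.2 does this with a single heavy mass and a single small ratio:

$$
M_Q=M_L=M_N=M_S=M_2=M,\qquad\epsilon=\delta=0.02 .\tag{19}
$$

Every coupling fixed by the charged-fermion data lies between 0.077 and 0.92. For the same targets, the range in Ref. [11] is 0.010 to 0.95.

## 3 Phenomenology

The flavor structure depends only on mass ratios, so the model has a decoupling limit. A type-I seesaw points to $M_R\sim10^{11}$ GeV, with $M$ higher still. A low scale is possible if the smallness of $m_\nu$ comes from an inverse seesaw, as in Ref. [12], now with no hierarchy in the singlet masses. The flavor bounds below concern that case.

### 3.1 Flavored gauge bosons

The gauge sector and the form of the left-handed rotations are those of Ref. [11], whose analysis applies (see also Ref. [17]). The decay $K_L\to\mu e$ and muon conversion require $v_\Phi\gtrsim300$–$700$ TeV, depending on $\theta$. For the spectrum (19), the other heavy states lie above 15 PeV, and their exchange is suppressed by $\epsilon^2$ relative to that of the gauge bosons.

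### 3.2 The leptoquark

The scalar $S_1$ may be lighter than $M$. Through Eq. (6) it generates $C(\bar u_L\gamma^\mu u_L)(\bar e_L\gamma_\mu\mu_L)$ with $|C|=|\lambda|^2\sin2\theta/(4M_S^2)$. For this operator, Ref. [11] gives a conversion ratio on gold of $2\times10^{-11}(300\ \text{TeV})^4|C|^2$. The limit of $7\times10^{-13}$ [18] implies

$$
M_S\gtrsim350\ \text{TeV}\times|\lambda|\sqrt{\sin2\theta}.\tag{20}
$$

This is a single-operator estimate. Operators involving $\kappa$ give further contributions.

The gauge symmetry also allows diquark couplings of $S_1$. They do not enter Eq. (8), but they mediate proton decay. Unless $S_1$ lies near the unification scale, baryon number must be imposed.

The field content of Ref. [11] needs the same assumption, although baryon number is described there as accidental. With its leptoquark $R_d\sim(3,2,1/6)$ and its vector-like quark, the renormalizable operator

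$$
\varepsilon_{abc}\,\varepsilon_{ij}\;d_R^a\,Q_R^{bi}\,R_d^{cj}\tag{21}
$$

is gauge invariant, since $-\frac13+\frac16+\frac16=0$. The leptoquark couplings fix $B(R_d)=1/3$, so this operator carries $B=1$.

### 3.3 A variant with a stable proton

By Section 2.3, no completion with one multiplet protects the proton automatically. Two multiplets suffice. Replace $S_1$ by the flavor singlets $\Sigma\sim(\bar6,1,-1/3)$ and $h\sim(1,1,1)$, the latter being Zee's scalar [19]:

$$
-\mathcal L\supset\lambda_\Sigma(u^a\cdot d^b)\Sigma_{ab}+\omega_{pr}\,u^c_{pa}d^c_{rb}\Sigma^{\dagger ab}+\lambda_h(\nu\cdot e)h+\omega'_{ir}\,\nu^c_ie^c_rh^\dagger+\text{H.c.}\tag{22}
$$

A sextet couples only to two triplets or two antitriplets. All Yukawa couplings therefore conserve baryon number, with $B(\Sigma)=-2/3$ and $B(h)=0$. In the potential, triality allows the number of sextets to change only by multiples of three. Baryon number is thus conserved modulo 2, and the proton is stable.

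The loop integral is unchanged. The sextet propagator $\frac12(\delta\delta+\delta\delta)$ gives a color factor $(3+1)/2=2$, so

$$
\begin{gathered}
Y_u^{1p}=-b_\Sigma\sum_r\omega_{pr}(Y_d^{2r})^*,\qquad Y_d^{1r}=b_\Sigma\sum_p\omega_{pr}(Y_u^{2p})^*,\\
Y_e^{11}=b_h\sum_i\omega'_{i1}(Y_\nu^{2i})^*,
\end{gathered}\tag{23}
$$

with $16\pi^2b_\Sigma=2\lambda_\Sigma f(M_Q^2/M_\Sigma^2)$ and $16\pi^2b_h=\lambda_hf(M_L^2/M_h^2)$.

Now the charm feeds the down quark and the strange feeds the up quark, with the same loop factor. Eliminating it, and neglecting the small up-type rotations, gives

$$
\frac{m_d}{m_u}=\rho_1\frac{m_c}{m_s},\qquad|V_{us}|=\rho_2\frac{m_um_c}{m_s^2},\qquad|V_{ub}|=\rho_3\frac{m_um_c}{m_sm_b},\tag{24}
$$

where

$$
\rho_r=\frac{|\omega_{2r}+\omega_{3r}(y_{u3}/y_{u2})^*|}{|\omega_{12}+\omega_{13}(y_{d3}/y_{d2})^*|}.\tag{25}
$$

No mass scale or loop factor remains, so one expects $\rho_r=\mathcal O(1)$. The inputs of Appendix A.2 give $\rho=(0.19,\,0.85,\,0.70)$. In Ref. [11], the corresponding ratios of order-one couplings must be $(2.2,\,9.8,\,8.1)$. In this variant, both $m_d>m_u$ and the sizable Cabibbo angle trace back to $m_c\gg m_s$.

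## 4 Discussion and outlook

The invariant tensor of the flavor group can do the work that Ref. [11] assigned to a flavored leptoquark and a set of quartic couplings. One scalar then completes all three Yukawa matrices. With a second scalar, the model also accounts for the bottom and tau couplings and for neutrino anarchy. It has 10 real scalar components beyond $H$ and $\Phi$, against 36.

**What is assumed.** The $\mathbb Z_2$ is imposed, and $\delta\sim\epsilon$ is read off from the charged-fermion masses. A common origin for the two breaking parameters is not supplied. The Higgs mass is tuned, as in Ref. [11].

**What is not explained.** The ratios $m_s/m_b$ and $m_\mu/m_\tau$ arise from products of moderately small couplings and are not parametric. This is equally true in Ref. [11], where $x_{d3}\simeq x_{e3}\simeq\epsilon$. The ratio $m_c/m_s\simeq12$ remains an accident, and it sets the width of our range of couplings. Without $R_d$, the interpretation of $B\to K\nu\bar\nu$ offered in Ref. [11] is lost.

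**Scope of the minimality.** Section 2.3 holds the gauge group and the rank-2 sector fixed. It says nothing about models that generate the second family differently.

**Unification.** The fields $\Sigma$, $S_1$ and $h$ fill a $\overline{10}$ of $SU(4)$. This suggests a smaller version of the model of Ref. [12], which we have not analyzed.

## Appendix A: Matching and benchmark

### A.1 The loop integral

Consider

$$
-\mathcal L\supset g_1\,f\chi S+g_2\,f^c\chi^cS^\dagger+y\,\chi\chi^cH_f^\dagger+\text{H.c.}
$$

Let one of $\chi,\chi^c$ be massless, and let the other have a Dirac mass $m$ with a third field. Both fermion propagators in the triangle preserve chirality. Their numerators give a factor $k^2$, which cancels the massless denominator. The induced coefficient of $fH_ff^c$ in $-\mathcal L$ is

$$
\delta Y=-g_1g_2\,y^*\int\!\frac{d^4k_E}{(2\pi)^4}\,\frac1{(k^2+m^2)(k^2+M_S^2)} .\tag{A1}
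$$

For the up quark, $\chi^c=e^c_r$, and $\chi$ runs over the two mass eigenstates formed from $\ell_2$ and $L$. With $\tan\varphi=a_\ell$, they are

$$
\hat\ell_2=\cos\varphi\,\ell_2+\sin\varphi\,L,\qquad\hat L=\cos\varphi\,L-\sin\varphi\,\ell_2 .
$$

The first is massless, and the second has mass $\hat M=M_L/\cos\varphi$. By Eqs. (1) and (6), their products $g_1y^*$ are $\pm\lambda c_\theta\sin\varphi\cos\varphi\,y_e^{r*}$. The divergences cancel, and the integrals combine into

$$
\begin{aligned}
\int\!\frac{d^4k_E}{(2\pi)^4}\left[\frac1{k^2}-\frac1{k^2+\hat M^2}\right]\frac1{k^2+M_S^2}
&=\frac1{16\pi^2}\int_0^\infty\!\frac{\hat M^2\,dt}{(t+\hat M^2)(t+M_S^2)}\\
&=\frac{f(\hat M^2/M_S^2)}{16\pi^2}.
\end{aligned}\tag{A2}
$$

Using $Y_e^{2r}=\sin\varphi\,y_e^r$ and $\cos\varphi\simeq1$ gives the first line of Eq. (8). The $d_1\nu_2$ and $u_2e_1$ vertices have the opposite sign, and the electron loop contains a sum over three colors. This gives the other two lines.

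In the contribution of $N$, the mixing is between $\nu^c$ and $N$, on the other fermion line. Equation (A1) is symmetric between the two lines, so the same integral appears with $\hat M\to M_N$.

For a singlet neutrino of mass $m_i$, the integrand in $t$ acquires a factor $t/(t+m_i^2)$. Its effect is negligible for $m_i\ll M_S,\hat M$.

### A.2 Benchmark values

To allow a direct comparison, we use the Yukawa couplings at 1 PeV quoted in Ref. [11]:

$$
\begin{aligned}
(\hat y_u,\hat y_c,\hat y_t)&=(4.54\times10^{-6},\ 2.29\times10^{-3},\ 0.667),\\
(\hat y_d,\hat y_s,\hat y_b)&=(9.95\times10^{-6},\ 1.98\times10^{-4},\ 0.0100),\\
(\hat y_e,\hat y_\mu,\hat y_\tau)&=(2.87\times10^{-6},\ 6.05\times10^{-4},\ 0.0103).
\end{aligned}\tag{A3}
$$

The CKM inputs are $s_{12}=0.225$, $s_{23}=0.0419$, $s_{13}=0.00370$ and phase $\gamma=1.14$ [20]. We neglect running up to $M$, which would shift the required couplings by tens of percent. The benchmark illustrates their sizes and is not a precision fit.

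We attribute the CKM matrix to the down sector. Bringing $Y_dY_d^\dagger=V^*\hat Y_d^2V^T$ to triangular form gives

$$
Y_d\simeq\begin{pmatrix}\hat y_d/c_{12}&s_{12}\hat y_s&s_{13}e^{i\gamma}\hat y_b\\0&c_{12}\hat y_s&s_{23}\hat y_b\\0&0&\hat y_b\end{pmatrix}.\tag{A4}
$$

Take the spectrum (19), with $\theta=\delta_q=\delta_\ell=0$ and

$$
y_q=0.125,\qquad y_\ell=0.15,\qquad y_N=0.6,\qquad\lambda=0.65 .
$$

Then $a_q=2.5\times10^{-3}$, $a_\ell=3\times10^{-3}$, $a_N=0.012$ and $b_Q=b_L=4.12\times10^{-3}$. Choose $y_\nu=-\tilde\eta=0.8\,n$ for a unit vector $n$, so that the second row of $Y_\nu$ is $0.012\,n$. Substituting in Eqs. (4), (8) and (14), the targets are reproduced by

$$
\begin{gathered}
x_{u3}=0.667,\qquad x'_{d3}=0.50,\qquad x'_{e3}=0.51,\\
y_{u2}=0.92,\qquad(y_{d2},y_{d3})=(0.077,\,0.17),\qquad(y_{e2},y_{e3})=(0.20,\,0.30),\\
\kappa_{12}=\kappa_{13}=0.73,\qquad\kappa_{21}=0.10,\qquad\kappa'n^*=(0.21,\ 0.90,\ 0.75\,e^{i\gamma}).
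\end{gathered}\tag{A5}
$$

The $\mathbb Z_2$ makes $y_{u3}$ of order $\delta$. The remaining allowed entries of $\kappa$ are free. Values near 0.3 give $|Y_u^{12}/Y_u^{22}|\sim10^{-3}$, which changes the CKM elements by about a percent or less.

For the neutrinos, take $M_R$ proportional to the identity. Equation (17) is solved by $Y_\nu=i\sqrt{M_R}\,U^*\sqrt{\hat m_\nu}/v_{\rm EW}$ [21], where $U$ is the PMNS matrix. We use the representative values

$$
\hat m_\nu=(5,10,50)\ \text{meV},\quad\sin^2\theta_{12}=0.31,\quad\sin^2\theta_{13}=0.022,\quad\theta_{23}=\frac\pi4,\quad\delta_{\rm CP}=-\frac\pi2 .
$$

Then $\sum_i|U_{\alpha i}|^2m_i=(7.5,\,28.7,\,28.7)$ meV, so the rows of $Y_\nu$ have norms in the ratio $0.51:1:1$. This fixes

$$
|\eta|=0.51,\qquad|x_\nu'|=0.60 .\tag{A6}
$$

Compensating for the small charged-lepton rotation changes these norms by about ten percent or less. The overall mass scale requires $M_R\simeq1.5\times10^{11}$ GeV. In an inverse seesaw this is an effective parameter, and the physical singlets can be much lighter.

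For the variant of Section 3.3, keep the tree-level couplings and take $M_\Sigma=M/3$, $M_h=M$, $\lambda_\Sigma=0.8$ and $\lambda_h=0.2$. Then $b_\Sigma=0.025$ and $b_h=1.27\times10^{-3}$, and Eq. (23) gives

$$
\omega_{12}=\omega_{13}=0.30,\qquad\omega_{2r}=(0.18,\ 0.77,\ 0.65\,e^{i\gamma}),\qquad\sum_in_i^*\omega'_{i1}=0.19 .\tag{A7}
$$

Up-type rotations shift these values by a few percent.
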